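\documentclass{amsart}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\RR}{\mathfrak{R}}
\DeclareMathOperator{\dep}{dep}

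\title[Graded roots and lattice cohomology of curves]{The lattice cohomology of a curve singularity does not determine its graded root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reduced curve singularity $(C,o)$ has a graded root $\RR(C,o)$, which determines the lattice cohomology module $\bH^0(C,o)$. Kubasch and Schefler proved the converse for irreducible plane curves, and conjectured it for all reduced curves. We disprove this conjecture, already in $\C^3$.

For every $\nu$ we construct $2^\nu$ homogeneous complete intersection curves in $\C^3$ with isomorphic modules $\bH^0$ and pairwise non-isomorphic graded roots. We obtain the same statement for Gorenstein monomial curves, and we give an explicit pair of irreducible counterexamples in $\C^3$. The proof for complete intersections computes the graded root of the cone over a finite set $Z\subset\bP^2$ from the subsets of $Z$ in special position.
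\end{abstract}

\maketitle

\section{Introduction}\label{s:intr}

\subsection{} Lattice cohomology encodes the topology of the sublevel sets $S_n$ of a weight function on a lattice. Their connected components can be recorded in two ways. The \emph{graded root} is the tree which shows how the components merge as $n$ grows. The graded $\Z[U]$--module $\bH^0=\oplus_nH^0(S_n,\Z)$ is the linearization of this tree. Both were introduced by N\'emethi for links of normal surface singularities, in connection with Heegaard Floer homology \cite{N05,N08}.

Two abstract graded roots can have the same module. However, weight functions of geometric origin obey strong restrictions, so the following question has content:

\vspace{1mm}

\emph{can the graded root of a singularity be recovered from its lattice cohomology?}

\begin{para}
We consider the question for reduced curve germs $(C,o)$. Their lattice cohomology $\bH^*(C,o)=\oplus_{q\geq0}\bH^q(C,o)$ and graded root $\RR(C,o)$ were defined by \'Agoston and N\'emethi \cite{ANcurves}, using the Hilbert function of the valuations of the branches. The module is known to retain a great deal of information:

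(a) the Euler characteristic of $\bH^*(C,o)$ is the delta invariant \cite{ANcurves};

(b) $\bH^0(C,o)$ decides whether $(C,o)$ is Gorenstein \cite{KNS};

(c) for plane curves, $\bH^0(C,o)$ determines the multiplicity \cite{KNS};

(d) for irreducible plane curves, $\bH^0(C,o)$ determines the embedded topological type \cite{KS}.

By (d), the answer is positive for irreducible plane curves. Kubasch and Schefler noted that no counterexample was known among other curves, and they proposed the following.
\end{para}

\begin{conjecture}\label{conj:KS} \cite[\S 3.3]{KS}
For any reduced curve singularity, $\RR(C,o)$ is determined by the graded $\Z[U]$--module $\bH^0(C,o)$.
\end{conjecture}

We show that it fails in the first embedding dimension after the planar one, and that neither irreducibility nor the complete intersection property restores it.

\begin{theorem}\label{th:main}
In each of the following cases the listed germs have isomorphic graded $\Z[U]$--modules $\bH^0$ and pairwise non-isomorphic graded roots.

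(a) For every $\nu\geq1$, certain $2^\nu$ reduced complete intersections $\{f=g=0\}\subset(\C^3,0)$. All the equations are homogeneous of the same degree $d=d(\nu)$, and $d(1)=6$.

(b) The two irreducible germs in $(\C^3,0)$ parametrized by
$$t\mapsto (t^{13},\ t^{14},\ t^{15}+t^{18}+\lambda t^{21}+t^{23}),\qquad \lambda=2,3.$$

(c) For every $\nu\geq 1$, certain $2^\nu$ Gorenstein monomial curves of multiplicity $18\nu$ and delta invariant $27\nu$.
\end{theorem}

In (b) and (c) the curves are irreducible, so the full modules $\bH^*$ are isomorphic too. By (c), the number of roots over a single module can be exponential in the delta invariant. We do not decide the restriction of Conjecture \ref{conj:KS} to reducible plane curves, nor its restriction to irreducible complete intersections.

\begin{para}
All the examples rest on one observation. A short branch of a root can be moved to another non-leaf vertex of the same level without any effect on the module. So we look for two ways of creating a shallow local minimum of the weight function, at the same height but on opposite sides of a saddle.

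In case (a) with $\nu=1$, the curve is the cone over the $36$ intersection points of two plane sextics. In one example eleven of the points lie on a cubic. In the other, nine of the points form the base locus of a pencil of cubics. Each of these special positions creates two short branches, and the root tells the two cases apart while the module does not.
\end{para}

\subsection{The structure of the paper}
Section \ref{s:prel} collects the definitions and the classical facts on plane point sets which we need. Section \ref{s:comb} is combinatorial: it produces families of graded roots with a common module. In section \ref{s:cones} we reduce the computation of the graded root of a cone, under a condition on its points, to a chain of unit cubes, and then to a path. Section \ref{s:ci} proves part (a) of Theorem \ref{th:main}. Parts (b) and (c) are proved in section \ref{s:irr}, which is independent of sections \ref{s:cones} and \ref{s:ci}.

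\section{Preliminaries. Graded roots, curves and point sets}\label{s:prel}

\subsection{Graded roots and their modules} \cite{N05}

\begin{para} {\bf Graded roots.}
A graded root $\RR$ is a tree with an integer valued \emph{level} function $\chi$ on its vertices, subject to the following conditions. Each vertex $v$ has exactly one neighbour $v^+$ of level $\chi(v)+1$, and its other neighbours have level $\chi(v)-1$. The sets $\chi^{-1}(n)$ are finite, empty for $n\ll0$, and have one element for $n\gg0$. Isomorphisms are required to preserve $\chi$. A \emph{leaf} is a vertex which is not of the form $v^+$.

Let $\bH(\RR)$ be the group of finitely supported $\Z$--valued functions on the vertices. The functions supported on level $n$ have degree $2n$. The rule $(U\phi)(v)=\phi(v^+)$ makes $\bH(\RR)$ a graded $\Z[U]$--module.
\end{para}

\begin{para}\label{p:seq} {\bf The root of a sequence.}
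Let $\tau=(\tau_0,\tau_1,\ldots)$ be a sequence of integers which is finite or tends to infinity. The vertices of $\RR(\tau)$ of level $n$ are the maximal non-empty intervals of indices on which $\tau\leq n$. The edges are given by inclusion.

The root is unchanged if between two consecutive terms we insert a term whose value lies between theirs. It is also unchanged if we continue a finite sequence in a non-decreasing way. Thus only the successive local extrema of $\tau$ matter.
\end{para}

\subsection{The lattice cohomology of a curve singularity} \cite{ANcurves}

\begin{para} {\bf The weight function.}
Let $(C,o)$ be a reduced complex curve germ with $r$ branches, and let $\mathfrak v_i$ be the order of vanishing on the normalization of the $i$--th branch. For $l\in\Z^r_{\geq0}$ put $|l|=\sum_il_i$ and
$$\hh(l)=\dim_\C\,\calO_{C,o}/\{f\,:\,\mathfrak v_i(f)\geq l_i\ \mbox{for all $i$}\},\qquad w(l)=2\hh(l)-|l|.$$
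Let $S_n\subset\R^r_{\geq0}$ be the union of the unit lattice cubes, of any dimension, all of whose vertices have weight $\leq n$. Then $\bH^q(C,o)=\oplus_nH^q(S_n,\Z)$, and $U$ acts by restriction from $S_{n+1}$ to $S_n$.

The vertices of $\RR(C,o)$ of level $n$ are the connected components of $S_n$, and the edges are given by inclusion. In particular, $\bH^0(C,o)=\bH(\RR(C,o))$. The components of $S_n$ can be read from its lattice points and lattice edges.
\end{para}

\begin{para} {\bf Irreducible curves.}
Assume that $r=1$, and let $\calS\subset\Z_{\geq0}$ be the semigroup of values. Then $w(0)=0$ and
\begin{equation}\label{eq:walk}
w(l+1)-w(l)=\begin{cases}\ \ 1&\mbox{if $l\in\calS$,}\\ -1&\mbox{if $l\notin\calS$.}\end{cases}
\end{equation}
The graded root is the root of the sequence $(w(l))_{l\geq0}$. Since $S_n\subset\R$, we have $\bH^*(C,o)=\bH^0(C,o)$.
\end{para}

\subsection{Points in the projective plane}

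\begin{para}\label{p:rho}
For $A\subset\bP^2$ let $\rho_j(A)$ be the codimension of the space of forms of degree $j$ vanishing on $A$ in the space of all forms of degree $j$. The latter has dimension $N_j:=\binom{j+2}2$. A finite set $A$ is \emph{$j$--independent} if $\rho_j(A)=|A|$. This passes to subsets and to higher degrees, and it always holds for $j\geq|A|-1$.

If $A$ is $j$--independent, then its ideal sheaf $\calI_A$ is $(j+1)$--regular. Hence $\calI_A(j+1)$ is generated by global sections \cite[Lecture 14]{Mumford}.
\end{para}

\begin{theorem}\label{th:CB} {\bf (Cayley--Bacharach)} \cite{EGH}
Let two plane curves $\{f=0\}$ and $\{g=0\}$ of degree $d\geq2$ meet transversally in a set $Z$ of $d^2$ points. Then the homogeneous ideal of $Z$ is $(f,g)$, and $Z$ is $(2d-2)$--independent. For $A\subset Z$ and $0\leq j\leq 2d-3$ one has
\begin{equation}\label{eq:CB}
|A|-\rho_{2d-3-j}(A)=\rho_j(Z)-\rho_j(Z\setminus A).
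\end{equation}
\end{theorem}

\begin{theorem}\label{th:UP} {\bf (Uniform position)} \cite{Harris}, \cite[Ch.~III, \S1]{ACGH}
Let $\Sigma\subset\bP^M$ be an irreducible complex surface. Let $\Lambda$ vary among the linear subspaces of codimension two which meet $\Sigma$ transversally. Then the monodromy group of $\Sigma\cap\Lambda$ is the full symmetric group.
\end{theorem}

The references treat hyperplane sections of an irreducible curve. The form stated here follows by applying that case to a general hyperplane section of $\Sigma$.

\section{Graded roots with isomorphic modules}\label{s:comb}

\subsection{Attaching leaves}

\begin{para}
An example of two abstract roots with the same module is given in \cite[\S3.3]{KS}. We need a systematic version of this phenomenon, and an invariant which separates the roots.

The \emph{depth} $\dep(u)$ of a vertex $u$ is the least level of a vertex from which $u$ is reached by iterating $v\mapsto v^+$ (zero or more times). For $n\in\Z$ define
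$$\Phi_n(\RR):=\sum_{\chi(v)=n-1}\dep(v^+).$$
These integers depend only on the isomorphism class of $\RR$. In $\RR(\tau)$, the depth of an interval is the minimum of $\tau$ on it.
\end{para}

\begin{lemma}\label{lem:graft}
Let $u_1,\ldots,u_k$ be vertices of $\RR$ which are not leaves; repetitions are allowed. Let $\RR'$ be obtained by adding new leaves $e_1,\ldots,e_k$ with $e_i^+=u_i$.

(a) $\bH(\RR')\simeq\bH(\RR)\oplus\bigoplus_i\Z_{(2\chi(u_i)-2)}$, where $\Z_{(m)}$ denotes $\Z$ in degree $m$ with $U=0$. In particular, $\bH(\RR')$ depends only on $\RR$ and on the levels of the $u_i$.

(b) $\Phi_n(\RR')=\Phi_n(\RR)+\sum_{i:\,\chi(u_i)=n}\dep(u_i)$.
\end{lemma}

\begin{proof}
Choose vertices $v_i$ of $\RR$ with $v_i^+=u_i$. Sending $e_i$ to $v_i$ defines a retraction $\RR'\to\RR$. Both this map and the inclusion $\RR\to\RR'$ preserve levels and commute with $v\mapsto v^+$. So the restriction $\bH(\RR')\to\bH(\RR)$ is a split surjection of graded $\Z[U]$--modules. The characteristic functions of the $e_i$ form a basis of its kernel, and they are killed by $U$. This proves (a).

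Since $e_i$ and $v_i$ have the same level, the vertices of $\RR$ keep their depths in $\RR'$. The new terms in $\Phi_n$ come from the $e_i$ of level $n-1$, and (b) follows.
\end{proof}

\subsection{Notches}

\begin{definition}
Assume that $(b,p,b')$ are consecutive terms of a sequence $\tau$, and that $b,b'\leq p-2$. The \emph{left notch} and the \emph{right notch} at $p$ replace these three terms by
$$(b,\ p-1,\ p-2,\ p,\ b')\qquad\mbox{and}\qquad(b,\ p,\ p-2,\ p-1,\ b')$$
respectively.
\end{definition}

\begin{lemma}\label{lem:notch}
The left notch adds one leaf to $\RR(\tau)$, attached to the vertex of level $p-1$ which contains the term $b$. The right notch does the same with $b'$ in place of $b$. Neither of these two vertices is a leaf of $\RR(\tau)$.
\end{lemma}

\begin{proof}
Consider the left notch. For $n\geq p-1$ the two new terms join the interval containing $b$. For $n=p-2$ the new term $p-2$ forms an interval by itself. For $n<p-2$ the new terms do not occur. At every level the old intervals are neither split nor joined. The right notch is symmetric. The last assertion follows from $b,b'\leq p-2$.
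\end{proof}

\begin{proposition}\label{prop:family}
Consider a symmetric sequence
$$\tau=(b_0,p_0,b_1,p_1,\ldots,p_{s-1},b_s,p_{s-1},\ldots,p_1,b_1,p_0,b_0)$$
with $b_0>\cdots>b_s$ and $p_0>\cdots>p_{s-1}$. Let $J$ be a set of indices such that $p_j\geq b_j+2$ for $j\in J$. For each $j\in J$ make a left or a right notch at the term $p_j$ in the first half of $\tau$, and the opposite notch at its mirror image. Then the resulting $2^{|J|}$ graded roots are pairwise non-isomorphic, and their modules are isomorphic.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:notch}, each root arises from $\RR(\tau)$ by attaching, for every $j\in J$, two leaves to non-leaf vertices of level $p_j-1$. So the modules are isomorphic by Lemma \ref{lem:graft}(a).

At level $p_j-1$ each of the two terms $b_j$ forms an interval by itself, because its neighbours are $\geq p_j$. Hence, if the notch in the first half is a left one, then $\Phi_{p_j-1}$ changes by $2b_j$. If it is a right one, then the change is at most $2b_{j+1}<2b_j$. The other notches do not affect $\Phi_{p_j-1}$, since the $p_j$ are distinct. Thus the root determines all the choices.
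\end{proof}

\section{The graded root of a cone}\label{s:cones}

\subsection{The weight function}

\begin{para}
Let $Z\subset\bP^2$ consist of $r\geq1$ points, and let $(C,o)\subset(\C^3,0)$ be the union of the corresponding lines. We index the coordinates of $\Z^r$ by $Z$. We write $E_A$ for the characteristic vector of $A\subset Z$, and $E=E_Z$.

For $l\in\Z^r_{\geq0}$ and $j\geq0$ put $A_j(l)=\{z\in Z\,:\,l_z>j\}$. These sets decrease with $j$. A power series has order $\geq l_z$ on every line $z\in Z$ exactly when, for every $j$, its homogeneous part of degree $j$ vanishes on $A_j(l)$. Therefore
\begin{equation}\label{eq:wcone}
w(l)=\sum_{j\geq0}\big(\,2\rho_j(A_j(l))-|A_j(l)|\,\big).
\end{equation}
Let $Q_j$ be the unit cube with vertices $jE+E_A$, $A\subset Z$, and set $T=\cup_{j\geq0}Q_j$. Two consecutive cubes have a single common point. On $Q_j$ formula (\ref{eq:wcone}) reads
\begin{equation}\label{eq:wcube}
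w(jE+E_A)=w(jE)+2\rho_j(A)-|A|.
\end{equation}
The function $\rho_j$ is the rank function of a matroid on $Z$; for the matroids attached to the cubes of a general curve see \cite{GN}.

We call $A\subset Z$ \emph{$j$--spanning} if $\rho_j(A)=\rho_j(Z)$. If $A$ is not $j$--spanning, then it is not $(j+1)$--spanning. To see this, multiply by a linear form which vanishes nowhere on $Z$.
\end{para}

\subsection{Reduction to the chain of cubes}

\begin{para}
As in the reduction theorems of \cite{LN,ANhigh}, we pass to a smaller complex by moving in directions along which the weight is monotone. We only need to keep track of connected components.
\end{para}

\begin{proposition}\label{prop:red}
Assume that for every $j\geq0$
\begin{equation}\label{eq:star}
\mbox{each subset of $Z$ which is not $j$--spanning is $(j+1)$--independent.}
\end{equation}
Then for every $n$ the inclusion $S_n\cap T\subset S_n$ is bijective on connected components.
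\end{proposition}

\begin{proof}
For a lattice point $l$ let $j=j(l)$ be the least index for which $A_j(l)$ is not $j$--spanning. It exists, since $A_j(l)=\emptyset$ for large $j$. Put $\pi(l)=jE+E_{A_j(l)}\in T$.

Raising a coordinate $l_z=i<j$ by one adds $z$ to the $i$--spanning set $A_i(l)$. Lowering a coordinate $l_z=i+1>j+1$ by one removes $z$ from $A_i(l)\subset A_j(l)$, which is $i$--independent by (\ref{eq:star}). By (\ref{eq:wcone}), both steps decrease $w$ by one. They change neither $j$ nor $A_j$. Hence $l$ is joined to $\pi(l)$ by a path along which $w$ decreases. This proves surjectivity. If $l\in T$, then the path stays in $T$.

For injectivity it remains to check the following: if $l$ and $l'=l+E_{\{z\}}$ lie in $S_n$, then $\pi(l)$ and $\pi(l')$ are connected in $S_n\cap T$. Put $j=j(l)$ and $A=A_j(l)$. If $l_z\neq j$, then $\pi(l')=\pi(l)$. If $l_z=j$ and $A\cup\{z\}$ is not $j$--spanning, then $\pi(l)$ and $\pi(l')$ are adjacent vertices of $Q_j$.

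Finally, assume that $l_z=j$ and that $A\cup\{z\}$ is $j$--spanning. Then $w(l')=w(l)+1$. The set $B=A_{j+1}(l')=A_{j+1}(l)$ is contained in $A$. So it is $(j+1)$--independent and not $(j+1)$--spanning, and $\pi(l')=(j+1)E+E_B$. Follow an increasing lattice path in $T$ through the points
$$\pi(l)=jE+E_A,\qquad jE+E_{A\cup\{z\}},\qquad (j+1)E,\qquad (j+1)E+E_B=\pi(l').$$
The weight of the second point is $w(\pi(l))+1\leq w(l')\leq n$. From there the weight decreases until $(j+1)E$, and then it increases to $w(\pi(l'))\leq n$. So the whole path lies in $S_n\cap T$.
\end{proof}

\subsection{Reduction to a path}

\begin{definition}\label{def:types}
A function $\rho$ on the subsets of $Z$ is \emph{uniform of rank $N$}, where $N\leq r$, if $\rho(A)=\min\{|A|,N\}$. It is \emph{special of rank $N$}, where $3\leq N\leq r-3$, if
\begin{equation}\label{eq:special}
\rho(A)=\min\{\,|A|,\ s+|A\setminus F|,\ N\,\}
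\end{equation}
for an integer $s$ and a subset $F\subset Z$ of one of the following two types:
$$\mbox{\emph{left}: }\ (s,|F|)=(N-2,N-1),\qquad\mbox{\emph{right}: }\ (s,|F|)=(N-1,N+1).$$
\end{definition}

\begin{lemma}\label{lem:cube}
Assume that $\rho_j$ is uniform or special of rank $N$. Let $\gamma_j$ be an increasing lattice path from $jE$ to $(j+1)E$. In the special case let it pass through $jE+E_F$.

(a) For every $n$ the inclusion $S_n\cap\gamma_j\subset S_n\cap Q_j$ is bijective on connected components.

(b) Along $\gamma_j$ the function $w-w(jE)$ takes the following successive values, and it is monotone between them:
$$\begin{array}{ll}
(0,\ N,\ 2N-r)&\mbox{in the uniform case,}\\
(0,\ N-2,\ N-3,\ N-1,\ 2N-r)&\mbox{for the left type,}\\
(0,\ N-1,\ N-3,\ N-2,\ 2N-r)&\mbox{for the right type.}
\end{array}$$
The last two sequences are the left and the right notch of $(0,N-1,2N-r)$.
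\end{lemma}

\begin{proof}
Put $c_\emptyset=0$, $c_F=N-3$ and $c_Z=2N-r$. For both types $2s-|F|=N-3$. Therefore
$$2\rho_j(A)-|A|=\min_{X}\,\{\,c_X+|A\triangle X|\,\},$$
where $X$ runs over $\emptyset,F,Z$, and $F$ is omitted in the uniform case. This gives (b).

The formula also shows that the vertex set of $S_n\cap Q_j$ is a union of Hamming balls, whose centres lie on $\gamma_j$. Each non-empty ball is connected, and it meets $\gamma_j$ in a subpath containing its centre. If two non-empty balls meet, or are joined by an edge, then the sum of their radii is at least the distance of their centres minus one. In that case they cover all the vertices of $\gamma_j$ between the two centres. This proves (a).
\end{proof}

\begin{corollary}\label{cor:path}
Assume that each $\rho_j$ is uniform or special on $Z$, and that (\ref{eq:star}) holds. Then $\RR(C,o)$ is the root of the sequence of weights along the concatenation of $\gamma_0,\gamma_1,\ldots$.
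\end{corollary}

\begin{proof}
The cubes $Q_j$ are glued only at the end-points of the paths $\gamma_j$. So we can combine Lemma \ref{lem:cube}(a) with Proposition \ref{prop:red}. The bijections are induced by inclusions, hence they are compatible with $S_n\subset S_{n+1}$.
\end{proof}

\section{Complete intersection curves in $\C^3$}\label{s:ci}

\subsection{Adding points in general position}

\begin{lemma}\label{lem:free}
Let $\Gamma\subset\bP^2$ be finite, and choose $Y\subset X\subset\bP^2$ in one of the following ways.

(i) $X$ is an irreducible curve, and $Y$ consists of finitely many general points of $X$.

(ii) $X$ is the base locus of a general pencil of curves of degree $k\geq2$, and $Y$ is any subset.

(iii) $\calI_\Gamma(k-1)$ is generated by global sections, $X$ is the set of base points outside $\Gamma$ of a general pencil in $H^0(\calI_\Gamma(k))$, and $Y=X$.

\noindent Then for all $j\geq 0$, $A\subset\Gamma$ and $B\subset Y$ we have
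\begin{equation}\label{eq:free}
\rho_j(A\cup B)=\min\{\,\rho_j(A)+|B|,\ \rho_j(A\cup X)\,\}.
\end{equation}
\end{lemma}

\begin{proof}
In each case $Y\cap\Gamma=\emptyset$. For $j\geq|\Gamma|+|Y|$ the formula follows from \ref{p:rho}, so only finitely many conditions have to be met. In case (i), a general point of $X$ imposes a new condition on a given space of forms, unless all of these forms vanish on $X$. This gives (\ref{eq:free}) by induction on $|B|$.

In case (ii) the forms of degree $k$ embed $\bP^2$. In case (iii) the space $H^0(\calI_\Gamma(k))$ embeds $\bP^2\setminus\Gamma$, because it contains the products of $H^0(\calI_\Gamma(k-1))$ with the linear forms. Let $\Sigma$ be the closure of the image. The complement of the image in $\Sigma$ has dimension at most one. So $X$ is identified with $\Sigma\cap\Lambda$ for a general $\Lambda$ of codimension two. By Theorem \ref{th:UP}, the pairs consisting of such a $\Lambda$ and of an ordered $m$--tuple of distinct points of $\Sigma\cap\Lambda$ form an irreducible variety. Consequently, for a general pencil and for $B\subset X$, the number $\rho_j(A\cup B)$ depends only on $j$, $A$ and $|B|$.

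Thus, if adding some point of $X\setminus B$ to $A\cup B$ does not raise the rank, then no point of $X$ raises it, and $\rho_j(A\cup B)=\rho_j(A\cup X)$. Again (\ref{eq:free}) follows by induction.
\end{proof}

\subsection{Prescribed special positions}

\begin{para}
Define integers $k_1<k_2<\cdots$ by
$$k_i=3+\sum_{h<i}(N_{k_h}+1).$$
In particular $k_1=3$. Fix $\nu\geq1$, and choose a type, left or right, for each $i=1,\ldots,\nu$. Set $(s_i,m_i)=(N_{k_i}-2,N_{k_i}-1)$ for the left type, and $(s_i,m_i)=(N_{k_i}-1,N_{k_i}+1)$ for the right type.
\end{para}

\begin{proposition}\label{prop:Gamma}
There exists a set $\Gamma=F_1\sqcup\cdots\sqcup F_\nu\subset\bP^2$ with $|F_i|=m_i$, which is $(k_\nu+1)$--independent, and such that for all $A\subset\Gamma$ and $j\geq0$
\begin{equation}\label{eq:ranks}
\rho_j(A)=\begin{cases}\min\{|A|,\ s_i+|A\setminus F_i|,\ N_j\}&\mbox{if $j=k_i$, $1\leq i\leq\nu$,}\\
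\min\{|A|,\ N_j\}&\mbox{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $\nu$, starting from the empty set. Let $\Gamma'=F_1\sqcup\cdots\sqcup F_{\nu-1}$ be already constructed, and put $k=k_\nu$. Then $k\geq|\Gamma'|+3$. In particular, $\Gamma'$ is $k$--independent.

For the right type, let $X$ be a smooth curve of degree $k$ disjoint from $\Gamma'$, and let $F_\nu$ consist of $N_k+1$ general points of $X$. For the left type, let $X$ be the base locus of a general pencil of degree $k$, and let $F_\nu$ consist of $N_k-1$ of its $k^2$ points. This is possible since $k\geq3$. In both cases (\ref{eq:free}) holds for $A\subset\Gamma'$ and $B\subset F_\nu$. We examine three ranges of $j$.

\vspace{1mm}

\noindent {\bf Degrees $j<k$.} No non-zero form of degree $j$ vanishes on $X$. Hence $\rho_j(A\cup B)=\min\{\rho_j(A)+|B|,N_j\}$, and (\ref{eq:ranks}) passes from $\Gamma'$ to $\Gamma$.

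\vspace{1mm}

\noindent {\bf Degree $j=k$.} For the right type, the forms vanishing on $X$ are the multiples of one form, which has no zero on $\Gamma'$. For the left type they form the chosen pencil. By generality, the points of $\Gamma'$ are not base points, and they lie on distinct members of it. In both cases $\rho_k(A\cup X)=\min\{s_\nu+|A|,N_k\}$. Since $\rho_k(A)=|A|$, formula (\ref{eq:free}) becomes (\ref{eq:ranks}).

\vspace{1mm}

\noindent {\bf Degrees $j>k$.} Note that $N_{k+1}=N_k+k+2$. For the right type we have $\rho_{k+1}(X)=N_{k+1}-3=m_\nu+k-2$. For the left type we have $\rho_{k+1}(X)=N_{k+1}-6=m_\nu+k-3$. Both numbers are at least $m_\nu+|\Gamma'|=|\Gamma|$. So $\Gamma$ is $(k+1)$--independent by (\ref{eq:free}), and (\ref{eq:ranks}) holds for all $j>k$.
\end{proof}

\begin{para}
Put $d=k_\nu+3$. By \ref{p:rho}, the sheaves $\calI_\Gamma(d-1)$ and $\calI_\Gamma(d)$ are generated by global sections. Let $f,g\in H^0(\calI_\Gamma(d))$ be general. The curves $\{f=0\}$ and $\{g=0\}$ meet transversally at $\Gamma$ by global generation, and elsewhere by Bertini's theorem. Their intersection $Z\supset\Gamma$ has $r=d^2$ points. The cone $(C,o)$ over $Z$ is the reduced complete intersection $\{f=g=0\}$.

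Write $R_j=\rho_j(Z)$ and $j^*=2d-3-j$. By Theorem \ref{th:CB},
\begin{equation}\label{eq:R}
R_j=N_j\ \ (j<d),\qquad R_{j^*}=r-R_j\ \ (0\leq j\leq2d-3),\qquad R_j=r\ \ (j\geq2d-2).
\end{equation}
\end{para}

\begin{proposition}\label{prop:Z}
On the subsets of $Z$, the function $\rho_{k_i}$ is special of the $i$--th chosen type, and $\rho_{k_i^*}$ is special of the opposite type $(1\leq i\leq\nu)$. All the other functions $\rho_j$ are uniform. Moreover, $Z$ satisfies (\ref{eq:star}).
\end{proposition}

\begin{proof}
Let $X=Z\setminus\Gamma$ and $j\leq d-2$. Then $j^*\geq d-1$, so $\Gamma$ is $j^*$--independent. Hence (\ref{eq:CB}) gives $\rho_j(X)=\rho_j(Z)=N_j$. By Lemma \ref{lem:free}(iii), formula (\ref{eq:ranks}) extends to all $A\subset Z$. Since $10\leq N_{k_i}\leq r/2$, the bounds on the rank in Definition \ref{def:types} hold as well. This settles the degrees $j\leq d-2$.

Next, (\ref{eq:CB}) says that $\rho_{j^*}(A)=|A|-R_j+\rho_j(Z\setminus A)$. So $\rho_{j^*}$ is uniform whenever $\rho_j$ is. If $\rho_j$ is given by (\ref{eq:special}), then with $F^*=Z\setminus F$ we obtain
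$$\rho_{j^*}(A)=\min\{\,|A|,\ (s+|F^*|-R_j)+|A\setminus F^*|,\ R_{j^*}\,\}.$$
This is special of the opposite type. For $j\geq2d-2$ the set $Z$ is $j$--independent, so $\rho_j$ is uniform.

It remains to verify (\ref{eq:star}). Let $A$ be a subset which is not $j$--spanning. If both $\rho_j$ and $\rho_{j+1}$ are uniform, then $|A|<R_j\leq R_{j+1}$, and $A$ is $(j+1)$--independent. Otherwise $2\leq j\leq2d-6$, and (\ref{eq:R}) gives
$$R_{j+1}-R_j=\min\{j+2,\ 2d-2-j\}\geq4.$$
By Definition \ref{def:types} we have $|A|\leq R_j+1$, and every subset with at most $R_{j+1}-2$ elements is $(j+1)$--independent. So (\ref{eq:star}) holds in this case too.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(a)}
Put $b_j=w(jE)$. By (\ref{eq:wcube}), $b_0=0$ and $b_{j+1}=b_j+2R_j-r$. Define $p_j=b_j+R_j$ if $\rho_j$ is uniform, and $p_j=b_j+R_j-1$ if it is special. The sequence
$$\tau=(b_0,p_0,b_1,p_1,\ldots,p_{2d-3},b_{2d-2})$$
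does not depend on the chosen types. By (\ref{eq:R}) it is symmetric, with middle term $b_{d-1}$. Furthermore,
\begin{align*}
b_{j+1}-b_j&=(j+1)(j+2)-d^2<0&&(0\leq j\leq d-2),\\
p_j-p_{j-1}&\leq N_j+N_{j-1}-d^2+1=(j+1)^2-d^2+1<0&&(1\leq j\leq d-2).
\end{align*}
Beyond the point $(2d-2)E$ the weight increases along the paths $\gamma_j$. Therefore, by Proposition \ref{prop:Z}, Corollary \ref{cor:path} and Lemma \ref{lem:cube}(b), $\RR(C,o)$ is the root of the sequence obtained from $\tau$ as follows. For each $i$ we make a notch of the $i$--th chosen type at $p_{k_i}$, and the opposite notch at $p_{k_i^*}$. Proposition \ref{prop:family} with $J=\{k_1,\ldots,k_\nu\}$ finishes the proof. \qed

\begin{example}
For $\nu=1$ we have $d=6$, and the first half of $\tau$, including the middle term, is
$$(0,\ 1,\ -34,\ -31,\ -64,\ -58,\ -88,\ -79,\ -104,\ -89,\ -110).$$
The root $\RR(\tau)$ has three vertices of level $-80$, of depths $-88$, $-110$ and $-88$. If $\Gamma$ is the base locus of a pencil of cubics, then one new leaf is attached to each of the two outer vertices. If $\Gamma$ consists of eleven points of a cubic, then both new leaves are attached to the middle one.
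\end{example}

\section{Irreducible curves}\label{s:irr}

\subsection{Two branches in $\C^3$. Proof of Theorem \ref{th:main}(b)}

\begin{para}
Write the parametrization as $(x,y,z)=t^{13}\cdot(1,t,\varphi)$, where
$$\varphi=t^2+q,\qquad q=t^5+\lambda t^8+t^{10}.$$
Since $y/x=t$, this is the normalization of its image $C_\lambda$. Let $V_j\subset\C[t]$ be the span of the products $t^a\varphi^b$ with $a+b\leq j$. The forms of degree $j$ in $x,y,z$ restrict to $t^{13j}V_j$.

The elements $1,t,\varphi$ of $V_1$ have orders $0,1,2$. In $V_2$ we also have $t\varphi$, $\varphi^2$ and $q$, of orders $3,4,5$. In $V_3$ we also have $tq$ and $\varphi q$, of orders $6$ and $7$, and the two elements
\begin{align*}
q-t\varphi^2&=(\lambda-2)\,t^8+t^{10}+O(t^{11}),\\
tq-\varphi^3&=(\lambda-3)\,t^9+t^{11}+O(t^{12}).
\end{align*}
Their orders are $10$ and $9$ for $\lambda=2$, and $8$ and $11$ for $\lambda=3$.

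For each $j\leq3$ we have found $N_j$ elements of $V_j$ with distinct orders. Hence a non-zero form of degree $j\leq3$ has order $13j+e$ on $C_\lambda$, where $e$ is one of the orders listed for $V_j$. As $e<13$, adding forms of higher degree does not change this order. This determines all the values smaller than $52$.

The sums of $13,14,15$ with the orders of the cubic forms cover $52,\ldots,64$ in both cases. So every integer $\geq52$ is a value. With intervals taken in $\Z$, the semigroups of $C_2$ and $C_3$ are
\begin{align*}
\calS_2&=\{0\}\cup[13,15]\cup[26,31]\cup[39,46]\cup\{48,49\}\cup[52,\infty),\\
\calS_3&=\{0\}\cup[13,15]\cup[26,31]\cup[39,47]\cup\{50\}\cup[52,\infty).
\end{align*}
\end{para}

\begin{para}
By (\ref{eq:walk}), the successive local extrema of the weight function are
\begin{align*}
(0,\,1,\,-11,\,-8,\,-18,\,-12,\,-19,\,-11,\,-12,\,-10,\,-12)&\qquad\mbox{for $\lambda=2$,}\\
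(0,\,1,\,-11,\,-8,\,-18,\,-12,\,-19,\,-10,\,-12,\,-11,\,-12)&\qquad\mbox{for $\lambda=3$.}
\end{align*}
These are the left and the right notch, at the term $-10$, of
$$\tau=(0,\,1,\,-11,\,-8,\,-18,\,-12,\,-19,\,-10,\,-12).$$
By Lemma \ref{lem:notch}, in both cases one leaf is attached to a non-leaf vertex of $\RR(\tau)$ of level $-11$. This vertex has depth $-19$ for $\lambda=2$, and depth $-12$ for $\lambda=3$. By Lemma \ref{lem:graft}, the two modules are isomorphic, while $\Phi_{-11}$ distinguishes the two roots. \qed
\end{para}

\subsection{Gorenstein monomial curves. Proof of Theorem \ref{th:main}(c)}

\begin{para}
We use the familiar freedom in the choice of a symmetric semigroup whose Frobenius number is less than three times its multiplicity, cf.~\cite{Backelin}. Put $m=18\nu$. Concatenate $\nu$ words, each of them equal to one of
$$\mathsf L=(+,+,-,+,+,-,-,-,-),\qquad \mathsf R=(+,+,+,-,-,+,-,-,-).$$
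Extend the result to a word $(\epsilon_0,\ldots,\epsilon_{m-1})$ by the rule $\epsilon_{m-1-i}=-\epsilon_i$, and set
$$\calS=\{0\}\cup\{m+i\,:\,\epsilon_i=+\}\cup\{l\geq2m\,:\,l\neq3m-1\}.$$
For every integer $l$, exactly one of $l$ and $3m-1-l$ belongs to $\calS$. So the sum of two non-zero elements is different from $3m-1$, and it is at least $2m$. Hence $\calS$ is a symmetric numerical semigroup, and its monomial curve is Gorenstein \cite{Kunz}. The multiplicity is $m=18\nu$, and the delta invariant is $3m/2=27\nu$.
\end{para}

\begin{para}
Define $b_0=0$, $p_0=1$, $b_j=3-m-j$ for $1\leq j\leq\nu+1$, and $p_j=b_j+3$ for $1\leq j\leq\nu$. By (\ref{eq:walk}) we have $w(1)=p_0$ and $w(m)=b_1$. Along the $j$--th word the successive local extrema of $w$ are
$$(b_j,\,b_j+2,\,b_j+1,\,b_j+3,\,b_{j+1})\ \mbox{ for $\mathsf L$},\qquad (b_j,\,b_j+3,\,b_j+1,\,b_j+2,\,b_{j+1})\ \mbox{ for $\mathsf R$}.$$
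These are the left and the right notch of $(b_j,p_j,b_{j+1})$. By the symmetry of $\calS$ we have $w(3m-l)=w(l)$ for $0\leq l\leq3m$, and $w$ increases for $l\geq3m$. Thus Proposition \ref{prop:family} applies with $s=\nu+1$ and $J=\{1,\ldots,\nu\}$. The $2^\nu$ choices of words give the required curves. \qed
\end{para}

\begin{remark}
Without any condition on the embedding dimension or the Gorenstein property, there are smaller counterexamples. The monomial curves with semigroups
$$\{0,8,9,11,12\}\cup[15,\infty)\qquad\mbox{and}\qquad\{0,8,9,10,13\}\cup[15,\infty)$$
have delta invariant $10$. They realize the two notches of $(0,1,-6,-3,-5)$ at the term $-3$. The new leaf is attached to a vertex of depth $-6$ in the first case, and of depth $-5$ in the second.
\end{remark}

\end{document}
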